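\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\multi}{{\underline{\eta}}}
\newcommand{\cvar}{{\underline{c}}}
\newcommand{\svar}{{\underline{s}}}
\newcommand{\ThS}[1]{\operatorname{Th}^S_{#1}}
\newcommand{\ThT}[1]{\operatorname{Th}^T_{#1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ssm}{ssm}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\eu}{eu}
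\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tcodim}{tcodim}

\title[The Structure Theorem for SSM--Thom polynomials]
{A short proof of the Structure Theorem for SSM--Thom polynomials of multisingularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koncki and Rim\'anyi proved that the SSM--Thom polynomials of multisingularities, if they exist, are the coefficients of the exponential of a linear series. We give a short proof of this Structure Theorem, in both its target and its source form. By a separate argument, based on excision in Chow groups, we show that the polynomials always exist. Their Interpolation Theorem then follows without the universal singular map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multisingularity loci}
Let $f:M\to N$ be a finite morphism of smooth complex varieties, with $\dim N-\dim M=l\ge1$. The \emph{singularity} $\eta_x$ of $f$ at $x$ is the isomorphism class of the local algebra of the fibre through $x$. The singularities occurring over $y\in N$ form a finite, possibly empty, multiset $\multi_y$. A finite multiset $\multi$ of singularities is a \emph{T-multisingularity}, and a pair $(\eta,\multi)$ with $\eta\in\multi$ is an \emph{S-multisingularity}. Their loci are
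\[
\Sigma^T_\multi(f)=\{y\in N:\multi_y=\multi\},\qquad
\Sigma^S_{\eta,\multi}(f)=\{x\in M:\eta_x=\eta,\ \multi_{f(x)}=\multi\}.
\]
We write $|\Aut(\multi)|$ for the product of the factorials of the multiplicities in $\multi$, and we put $|\Aut(\eta,\multi)|=|\Aut(\multi\setminus\eta)|$.

\subsection{SSM--Thom polynomials}
Let $\CC_l$ be the class of those $f$ that are locally stable. The target and source \emph{SSM--Thom polynomials} are power series $\ThT{\multi}\in\QQ[[\svar]]$ and $\ThS{\eta,\multi}\in\QQ[[\cvar,\svar]]$, in the Chern and Landweber--Novikov classes, such that for all $f\in\CC_l$
\begin{align}
\ThT{\multi}(f)&=|\Aut(\multi)|\cdot\ssm\big(\Sigma^T_\multi(f)\big),\tag{T}\label{T}\\
\ThS{\eta,\multi}(f)&=|\Aut(\eta,\multi)|\cdot\ssm\big(\Sigma^S_{\eta,\multi}(f)\big).\tag{S}\label{S}
\end{align}
Their existence is Conjecture 5.1 of Koncki and Rim\'anyi \cite{KR}. Assuming it, they prove the \emph{Structure Theorem}, anticipated in \cite[Sect.~6.4]{Oh2}: for some series $S_\multi$ that are linear in $\svar$,
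\[
\sum_\multi\frac{\ThT{\multi}}{|\Aut(\multi)|}\,t^\multi
=\exp\bigg(\sum_\multi\frac{S_\multi}{|\Aut(\multi)|}\,t^\multi\bigg),
\]
and a companion formula holds in the source.

\subsection{The short proof}
The argument of \cite[Sects.~6.3, 6.4]{KR} treats the empty multisingularity, the other target loci and the source loci in turn, through nine lemmas. It rests on three independence statements, obtained in \cite[Sect.~10]{KR} from an infinite family of test maps by density arguments.

We obtain all three cases at once. The union of $k$ copies of a map gives two identities that are polynomial in $k$. The target formula is the linear coefficient of the first, and the source formula is the constant coefficient of the second. For independence we need one test map in each degree, and one K\"unneth component. The whole proof consists of Lemma~\ref{lem:union}, Section~\ref{s:proof} and the Appendix.

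\subsection{Existence and interpolation}
Sections~\ref{s:existence} and~\ref{s:interpolation} go further, and the short proof does not depend on them. In Section~\ref{s:existence} we prove the conjecture, so that the Structure Theorem becomes unconditional. This also shortens the proof of the other main result of \cite{KR}, the \emph{Interpolation Theorem}. Its original proof uses the universal singular map of \cite{RS}. Once existence is known, only a linear statement about monosingularities is left to check.

\subsection{Earlier work}
The exponential formula for fundamental classes, and the use of $k$ copies of a map, are due to Kazarian \cite[Rem.~3.5]{Ka1}, \cite{Ka2}. Our proof of the Structure Theorem is a simplification of the one in \cite{KR}, which follows his ideas. The step of treating $k$ as a variable appears there for the source polynomials, and our test germ is one member of the family used there. The K\"unneth argument is the familiar one for primitive elements of a Hopf algebra.

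The existence of Thom polynomials for fundamental classes of multisingularity loci was proved by Ohmoto \cite{Oh3}, using algebraic cobordism and Vishik's theorem on operations. He treats arbitrary proper maps in the target case, which we do not. For $\ssm$ classes, existence was verified in \cite{KR} by computation, in a bounded range of degrees; see also \cite{La}. Our way of presenting a finite map by equations is borrowed from the theory of framed correspondences \cite{EHKSY}. Inductions over diagonals are common in this subject, see e.g.\ \cite{Re}.

\subsection{Conventions}
Varieties are separated. Smooth varieties have pure dimension but may be disconnected. We put $\coh^i=H^{2i}(-;\QQ)$, and $A_*$ denotes Chow groups with rational coefficients. There is one variable $t_\eta$ for each singularity, and $t^\multi=\prod_{\eta\in\multi}t_\eta$. Identities between series in these variables are read coefficientwise.

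\section{Singularities and characteristic classes}

\subsection{Stable maps}
A map $f$ is \emph{locally stable} if, for each $y\in N$, every unfolding of the germ of $f$ at $f^{-1}(y)$ is analytically trivial. Let $\theta(f)$ be the module of vector fields along this germ. By Mather's criterion \cite{Ma4}, \cite[Ch.~3]{MNB}, stability at $y$ holds if and only if the constant fields $T_yN$ span
\begin{equation}\label{eq:Mather}
\theta(f)\big/\big(df(\theta_M)+\mathfrak m_y\theta(f)\big).
\end{equation}
For any morphism of smooth varieties, having a given finite-dimensional local algebra at a point means that a finite jet lies in one orbit of the contact group. Hence all the loci we consider are constructible.

\subsection{The $\ssm$ class}
MacPherson's transformation $c_*$ \cite{Mac}, \cite[Ex.~19.1.7]{Fu} sends constructible functions to $A_*$. It is linear, it commutes with proper pushforward and with open restriction, and $c_*(1_W)=c(TW)\cap[W]$ for smooth $W$. It also respects cross products \cite{Kw}. For a constructible function $\phi$ on a smooth variety $W$ we put $\ssm(\phi)=c_*(\phi)/c(TW)\in\coh^*(W)$, and $\ssm(\Sigma)=\ssm(1_\Sigma)$.

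\subsection{Chern and Landweber--Novikov classes}
Put $T_f=f^*TN-TM$ and $c_i(f)=c_i(T_f)$. For a partition $\lambda$ put $c_\lambda(f)=\prod c_{\lambda_i}(f)$ and $s_\lambda(f)=f_*c_\lambda(f)$. The formal variables $\cvar=(c_i)$ and $\svar=(s_\lambda)$ have degrees $i$ and $l+|\lambda|$, so there are finitely many monomials of each degree. A series $P\in\QQ[[\svar]]$ is evaluated in $\coh^*(N)$ by $P(f)=P(s(f))$. A series $P\in\QQ[[\cvar,\svar]]$ is evaluated in $\coh^*(M)$ by $P(f)=P(c(f),f^*s(f))$.

\begin{pro}\label{pro:unique}
If $P\in\QQ[[\cvar,\svar]]$ and $P(f)=0$ for all $f\in\CC_l$, then $P=0$.
\end{pro}

The proof is in the Appendix. Applying $f^*$ gives the same statement for $\QQ[[\svar]]$ and the target.

\subsection{Disjoint unions}
For $k\ge1$ let
\[
f^{(k)}:\ \bigsqcup_{i=1}^k N^{i-1}\times M\times N^{k-i}\longrightarrow N^k
\]
be the map that equals $\id\times f\times\id$ on the $i$-th piece.

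\begin{lemma}\label{lem:union}
If $f\in\CC_l$, then $f^{(k)}\in\CC_l$. Its multisingularity over $(y_1,\dots,y_k)$ is the union $\multi_{y_1}+\dots+\multi_{y_k}$, and
\[
s_\lambda(f^{(k)})=\sum_{i=1}^k\pr_i^*s_\lambda(f),\qquad
c(f^{(k)})|_{M\times N^{k-1}}=c(f)\times1.
\]
\end{lemma}

\begin{proof}
The fibre of $f^{(k)}$ is the disjoint union of the fibres of $f$ over the $y_i$, and the module \eqref{eq:Mather} is the direct sum of the corresponding modules. The space $T_{y_i}N$ maps onto the $i$-th summand and to zero in the others, so $f^{(k)}$ is stable. On each piece $T_{f^{(k)}}$ is the pullback of $T_f$, which gives the formulas.
\end{proof}

\section{The Structure Theorem}

\subsection{Statement}
Given series that satisfy \eqref{T} and \eqref{S}, let $S_\multi$ be the $\svar$-linear part of $\ThT{\multi}$, and let $R_{\eta,\multi}=\ThS{\eta,\multi}(\cvar,0)$. Fix a singularity $\eta$ and form the generating functions
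\begin{align*}
\cT&=\sum_\multi\frac{\ThT{\multi}}{|\Aut(\multi)|}\,t^\multi,&
\mathcal S&=\sum_\multi\frac{S_\multi}{|\Aut(\multi)|}\,t^\multi,\\
\cU&=\sum_{\multi\ni\eta}\frac{\ThS{\eta,\multi}}{|\Aut(\eta,\multi)|}\,t^\multi,&
\mathcal R&=\sum_{\multi\ni\eta}\frac{R_{\eta,\multi}}{|\Aut(\eta,\multi)|}\,t^\multi.
\end{align*}

\begin{thm}[Structure Theorem, {\cite[Thm.~6.1, Cors.~6.7, 6.11]{KR}}]\label{thm:structure}
If \eqref{T} holds, then $\cT=\exp(\mathcal S)$. If \eqref{S} holds as well, then $\cU=\mathcal R\cdot\cT$.
\end{thm}

The Master Series and the recursions of \cite[Thms.~6.4, 6.10]{KR} are read off as follows.

\begin{cor}
We have $\ThT{\varnothing}=\exp(S_\varnothing)$. For $\multi=\{\eta_1,\dots,\eta_r\}$ with $r\ge1$,
\[
\ThT{\multi}=\sum_{1\in I\subset[r]}S_{\multi_I}\ThT{\multi_{I'}},\qquad
\ThS{\eta_1,\multi}=\sum_{1\in I\subset[r]}R_{\eta_1,\multi_I}\ThT{\multi_{I'}},
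\]
where $\multi_I=\{\eta_i\}_{i\in I}$ and $I'=[r]\setminus I$.
\end{cor}

\begin{proof}
For the first formula set $t=0$. For the others take $\eta=\eta_1$ and write $\partial_i=\partial/\partial t_{\eta_i}$. Apply $\partial_2\cdots\partial_r$ to $\partial_1\cT=(\partial_1\mathcal S)\cT$ and to $\cU/t_\eta=(\mathcal R/t_\eta)\cT$, and set $t=0$.
\end{proof}

\subsection{Proof of the Structure Theorem}\label{s:proof}
Let $f:M\to N$ be in $\CC_l$. By \eqref{T} and \eqref{S},
\[
\cT(f)=\sum_\multi\ssm\big(\Sigma^T_\multi(f)\big)\,t^\multi,\qquad
\cU(f)=\sum_{\multi\ni\eta}\ssm\big(\Sigma^S_{\eta,\multi}(f)\big)\,t^\multi.
\]
By Lemma~\ref{lem:union}, each locus of $f^{(k)}$ is a disjoint union of products of loci of $f$. Since $\ssm$ is additive and respects cross products,
\[
\cT(f^{(k)})=\cT(f)^{\times k},\qquad
\cU(f^{(k)})|_{M\times N^{k-1}}=\cU(f)\times\cT(f)^{\times(k-1)}.
\]
Pull these back along $y\mapsto(y,\dots,y)$ and $x\mapsto(x,f(x),\dots,f(x))$, respectively. The formulas of Lemma~\ref{lem:union} give, for all $k\ge1$,
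\begin{equation}\label{eq:k}
\boxed{\ \cT\big(k\,s(f)\big)=\cT(f)^k,\qquad
\cU\big(c(f),k\,f^*s(f)\big)=\cU(f)\cdot f^*\cT(f)^{k-1}.\ }
\end{equation}

The image of $f$ has positive codimension, so the coefficients of $\cT(f)-1$ lie in the nilpotent ideal $\coh^{>0}(N)$. Hence $\cT(f)^k=\exp(k\log\cT(f))$ is a polynomial in $k$. The left sides of \eqref{eq:k} are also polynomials in $k$, because only finitely many monomials survive the evaluation. So \eqref{eq:k} consists of identities of polynomials. The coefficient of $k^1$ in the first and the coefficient of $k^0$ in the second read
\[
\mathcal S(f)=\log\cT(f),\qquad \mathcal R(f)=\cU(f)\cdot f^*\cT(f)^{-1}.
\]
Thus $\cT-\exp(\mathcal S)$ and $\cU-\mathcal R\cT$ vanish on every $f\in\CC_l$. They are zero by Proposition~\ref{pro:unique}. \qed

\begin{rem}
Independence is used only in the last line, and no proof can avoid it. If $P\in\QQ[[\svar]]$ were a nonzero relation, adding $P^2$ to $\ThT{\varnothing}$ would preserve \eqref{T} and $\mathcal S$, but it would change $\cT$.
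\end{rem}

\section{Existence of SSM--Thom polynomials}\label{s:existence}

\begin{thm}\label{thm:existence}
For all multisingularities there exist series satisfying \eqref{T} and \eqref{S}.
\end{thm}

We realize $f$ as part of a pullback of a linear system on which \emph{every} class has the required form. Besides the formal properties of refined Gysin maps \cite[Ch.~6]{Fu}, we use the following theorem of Sch\"urmann \cite[Thm.~1.4]{Sch}.

Let $h:W'\to W$ be a morphism of smooth varieties, let $C\subset W$ be closed, and let $\phi$ be a constructible function on $C$. If $h$ is non-characteristic for $\phi$, then
\begin{equation}\label{eq:VRR}
h^!\big(c(TW)^{-1}\cap c_*(\phi)\big)=c(TW')^{-1}\cap c_*(h^*\phi)\quad\text{in }A_*(h^{-1}C).
\end{equation}
The hypothesis holds if $h$ is smooth. It also holds if, locally in the analytic topology, $h$ is an inclusion $W'\times0\subset W'\times\C^q$ and $\phi$ does not depend on the second coordinate.

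\subsection{Tautological classes}
Let $f:M\to N$ be any morphism of smooth varieties. Let $M_k$ be the $k$-fold fibre product of $M$ over $N$, and let $M_k^\circ\subset M_k$ consist of the tuples of distinct points. The complement of $M_k^\circ$ is covered by the diagonal embeddings $M_{k-1}\to M_k$, which insert a copy of $x_i$ at a position $j>i$. Let $\delta:N\to N^k$ be the diagonal.

\begin{df}
The \emph{tautological classes} in $A_*(M_k)$ are the linear combinations of the classes
\begin{equation}\label{eq:taut}
\delta^!\big(c_{\lambda_1}(f)\times\dots\times c_{\lambda_k}(f)\big),
\end{equation}
where the $\lambda_i$ are partitions, and, for $k\ge2$, of the images of tautological classes under the diagonal embeddings.
\end{df}

Suppose that $f$ is finite, and let $p:M_k\to M$ be the first projection. Gysin maps commute with proper pushforward, so $p_*$ sends \eqref{eq:taut} to $c_{\lambda_1}(f)\prod_{i>1}f^*s_{\lambda_i}(f)$. The diagonal embeddings commute with $p$. Hence \emph{$p_*$ sends every tautological class to a polynomial in the $c_i(f)$ and $f^*s_\lambda(f)$.}

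Fix singularities $\eta_1,\dots,\eta_r$. For $k\ge r$, let $Y_k(f)\subset M_k^\circ$ be the set of tuples whose first $r$ points have these singularities, in this order.

\begin{pro}\label{pro:taut}
If $f\in\CC_l$, the variety $N$ is affine and $k\ge\max(r,1)$, then $c(TN)^{-1}\cap c_*(1_{Y_k(f)})$ is tautological.
\end{pro}

\subsection{A linear model}

\begin{lemma}\label{lem:model}
Let $f:M\to N$ be a finite morphism of smooth affine varieties, with $\dim N-\dim M=l$, and let $k\ge1$. There are a vector space $V$, a smooth variety $Z$ of dimension $\dim V-l$, and morphisms $F:Z\to V$ and $\sigma:N\to V$, such that
\begin{enumerate}
\item $M$ is isomorphic over $N$ to an open subscheme of $N\times_VZ$;
\item every class in $A_*(Z_k)$ is tautological for $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the variety of idempotent $b\times b$ matrices of rank $a$, and let $K$ be the bundle of their images. The variety $G$ is smooth and affine, and it is an affine bundle over a Grassmannian. Since $M$ is affine, for suitable $a\ge l$ and $b$ the class $T_f+\OO^{a-l}$ is represented by a direct summand of $\OO^b$. This summand is the pullback of $K$ under a morphism $M\to G$. Choose also a closed embedding $M\to\C^q$ with $q\ge a$. Together these maps give
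\[
j:M\to X=G\times\C^q.
\]
On $X$ consider the bundle $E=TG\oplus K\oplus\OO^{q-a+l}$, so that $E-TX=K-\OO^{a-l}$.

The normal bundle of the closed embedding $(f,j):M\to N\times X$ has class $T_f+j^*TX=j^*E$ in $K$-theory. As $M$ is affine, the two bundles are stably isomorphic. Increasing $q$ adds a trivial summand to both, so we may assume that they are isomorphic. Let $I$ be the ideal of $M$ in $N\times X$. Since $E^\vee$ is projective, the surjection $E^\vee\to I/I^2$ lifts to $E^\vee\to I$. By Nakayama's lemma the lift is onto near $M$. It is therefore a section $\sigma$ of $E$ over $N\times X$ whose zero scheme contains $M$ as an open subscheme.

We have $\sigma\in\OO(N)\otimes V$ for some finite-dimensional $V\subset\Gamma(X,E)$, and we view $\sigma$ as a morphism $N\to V$. Enlarge $V$ so that it maps onto $E_{x_1}\oplus\dots\oplus E_{x_n}$ for any $n\le k$ distinct points of $X$. For this it suffices to include the products of generators of $E$ with all polynomials of degree less than $k$ in affine coordinates on $X$. Put
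\[
Z=\{(v,x)\in V\times X: v(x)=0\},\qquad F(v,x)=v.
\]
Then $Z$ is a vector bundle over $X$, we have $T_F=E-TX=K-\OO^{a-l}$, and (1) holds.

We prove (2) for $Z_n$ by induction on $n\le k$. By the choice of $V$, the scheme $Z_n^\circ$ is a vector bundle over an open subset of $X^n$, and it has the expected dimension $\dim V-nl$. So $\delta^![Z^n]$ restricts to $[Z_n^\circ]$. Pullback of Chow groups is surjective for open embeddings and for affine bundles \cite[Props.~1.8, 1.9]{Fu}, and the Chow ring of a product of Grassmannians is generated by the Chern classes of the bundles $K$. Hence the classes \eqref{eq:taut} span $A_*(Z_n^\circ)$. By excision, any class on $Z_n$ is a combination of these classes and of classes supported on the diagonals. The latter come from $Z_{n-1}$ and are tautological by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:taut}]
Take the model of Lemma~\ref{lem:model}. The variety $M$ is smooth of the expected dimension, so $\sigma$ and $F$ are transverse along $M$. Thus $T_f$ is the pullback of $T_F$, and $\sigma^!c_\lambda(F)$ restricts to $c_\lambda(f)$ on $M$. Gysin maps are functorial, and they commute with cross products and with proper pushforward. It follows that
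\[
A_*(Z_k)\to A_*(M_k),\qquad\alpha\mapsto(\sigma^!\alpha)|_{M_k},
\]
preserves tautological classes. By Lemma~\ref{lem:model}(2), it suffices to prove
\begin{equation}\label{eq:pull}
c_*(1_{Y_k(f)})=c(TN)\cap\big(\sigma^!c_*(1_{Y_k(F)})\big)|_{M_k}.
\end{equation}

Define $\tau:N\times Z\to V$ by $\tau(y,z)=F(z)-\sigma(y)$. Its zero fibre is $N\times_VZ$. By transversality there is an open set $U\subset N\times Z$ on which $\tau$ is smooth and has zero fibre $M$. The map
\[
g:U\to N\times V,\qquad g(y,z)=(y,\tau(y,z)),
\]
is an unfolding of $f$. Up to an automorphism of its target, it is a restriction of $\id_N\times F$. Hence $U_k$ is open in $N\times Z_k$, and the product formula gives
\begin{equation}\label{eq:product}
c_*(1_{Y_k(g)})=\Big(\big(c(TN)\cap[N]\big)\times c_*(1_{Y_k(F)})\Big)\Big|_{U_k}.
\end{equation}

Let $W$ be the $k$-fold fibre product of $\tau:U\to V$. It is smooth over $V$ with zero fibre $M^k$, and it contains $U_k$ as a closed subscheme. Since $f$ is stable, near each fibre of $f$ the unfolding $g$ is analytically equivalent over $V$ to $f\times\id_V$. So near each point of $M_k$ the pair $(W,Y_k(g))$ is analytically the product of $(M^k,Y_k(f))$ with $V$.

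Therefore \eqref{eq:VRR} applies to the inclusion $M^k\subset W$, whose normal bundle is trivial. It gives $c_*(1_{Y_k(f)})=0^!c_*(1_{Y_k(g)})$, where $0^!$ is the Gysin map of $\{0\}\subset V$. Finally $0^!([N]\times\alpha)=\sigma^!\alpha$, because $v-\sigma(y)=0$ defines the graph of $\sigma$. Together with \eqref{eq:product} this proves \eqref{eq:pull}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}
Let $\multi=\{\eta_1,\dots,\eta_r\}$.

\smallskip\noindent\textbf{One map with affine target.}
We have
\begin{align*}
|\Aut(\eta_1,\multi)|\,1_{\Sigma^S_{\eta_1,\multi}(f)}&=\sum_{k\ge r}\frac{(-1)^{k-r}}{(k-r)!}\,p_*1_{Y_k(f)},\\
|\Aut(\multi)|\,1_{\Sigma^T_\multi(f)}&=\sum_{k\ge r}\frac{(-1)^{k-r}}{(k-r)!}\,f_*p_*1_{Y_k(f)},
\end{align*}
where for $\multi=\varnothing$ the term with $k=0$ in the second sum means $1_N$. Indeed, in a fibre with $n$ points, each admissible choice of the first $r$ points contributes $\sum_i(-1)^i\binom{n-r}{i}$. This is $1$ if $n=r$ and $0$ otherwise. The sums are finite because the fibres of $f$ have bounded cardinality.

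If $\alpha$ is the class in Proposition~\ref{pro:taut}, then
\[
\ssm(p_*1_{Y_k(f)})=c(f)\cdot p_*\alpha,\qquad \ssm(f_*p_*1_{Y_k(f)})=f_*p_*\alpha.
\]
The first class is a polynomial in the $c_i(f)$ and $f^*s_\lambda(f)$. By the projection formula, the second is a polynomial in the $s_\lambda(f)$. So \eqref{S} and \eqref{T} hold for $f$, with polynomials that may depend on $f$.

\smallskip\noindent\textbf{One arbitrary map.}
By the Jouanolou--Thomason theorem \cite[Prop.~4.4]{Wei}, the smooth variety $N$ carries an affine bundle $N'\to N$ whose total space is affine. The base change $f':M'\to N'$ is locally $f\times\id$, so it lies in $\CC_l$. The pullbacks to $M'$ and $N'$ are isomorphisms in cohomology. They respect $c_i$ and $s_\lambda$, and by \eqref{eq:VRR} they respect the $\ssm$ classes of the loci. So polynomials that work for $f'$ work for $f$.

\smallskip\noindent\textbf{All maps.}
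Fix a degree $d$ and one of the equations \eqref{T}, \eqref{S}. The homogeneous polynomials of degree $d$ that satisfy its degree $d$ part for $f$ form a nonempty affine subspace $L_f$ of a finite-dimensional space. Given two maps $f$ and $g$, multiply them by identity maps of affine spaces to make the dimensions agree. Then take the disjoint union of the sources and of the targets. The resulting map $h\in\CC_l$ has $L_h=L_f\cap L_g$. Hence an $L_f$ of least dimension is contained in all the others. Choose an element of it, and sum over $d$. \qed

\section{Interpolation}\label{s:interpolation}

\subsection{Prototypes}
The Mather bound $M(l)$ is $6l+8$ for $l\le3$ and $6l+7$ for $l\ge4$. The \emph{prototype} of a singularity $\zeta$ is a stable germ $p_\zeta:M_\zeta\to N_\zeta$ of least dimension with that singularity, and $\tcodim\zeta=\dim N_\zeta$. A multisingularity is called \emph{Mather} if the sum of the $\tcodim$ of its members is at most $M(l)+l$. Let $\TT_\zeta$ be a maximal torus of symmetries of $p_\zeta$. Classes of $p_\zeta$ are taken in $\TT_\zeta$-equivariant cohomology, with equivariant $\ssm$ classes as in \cite{Oh1}.

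Let $J$ be the space of jets of high order of germs $(\C^m,0)\to(\C^{m+l},0)$, and let $e\le M(l)$. We use the following classical facts \cite{Ma6}, \cite[Thm.~7.6]{MNB}, \cite{Ri,FR}.
\begin{itemize}
\item The contact group has finitely many orbits of codimension at most $e$ in $J$. The complement of their union has codimension greater than $e$.
\item For such an orbit, of type $\zeta$, a maximal torus of the stabilizer is the product of $\TT_\zeta$ and a torus acting on the trivial unfolding variables. The normal space is the representation $M_\zeta$, and the classes $c_i$ restrict to $c_i(p_\zeta)$.
\item The prototype $p_\zeta$ is quasihomogeneous with positive weights. In particular the Euler classes $\eu(M_\zeta)$ and $\eu(N_\zeta)$ are nonzero, and the finite-dimensional approximations of the Borel construction of $p_\zeta$ lie in $\CC_l$.
\end{itemize}
The next lemma is the principle behind the interpolation method of \cite{Ri,FR}.

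\begin{lemma}\label{lem:mono}
Let $P\in\QQ[\cvar]$ be homogeneous of degree $e\le M(l)$. If $P(p_\zeta)=0$ whenever $\dim M_\zeta\le e$, then $P=0$.
\end{lemma}

\begin{proof}
Take $m>e$. The equivariant cohomology of $J$ is $\coh^*(BGL_m\times BGL_{m+l})$, in which the quotient Chern classes $c_1,\dots,c_e$ are algebraically independent. The equivariant cohomology of an orbit embeds in that of a maximal torus of its stabilizer. So on each orbit of codimension at most $e$, the class $P$ vanishes and the normal Euler class is not a zero divisor.

Add these orbits one at a time, in order of codimension. If $P$ vanishes on the union of the earlier ones, then on the enlarged union it is the pushforward of a class $\beta$ from the new orbit. Restricting to that orbit gives $\beta\cdot\eu=0$, so $\beta=0$. Thus $P$ vanishes outside a set of codimension greater than $e$, and hence on $J$.
\end{proof}

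\subsection{The Interpolation Theorem}
Fix a Mather T-multisingularity $\multi_0$ and $k\le M(l)+l$. For each $\multi\subset\multi_0$ let $B_\multi$ be a linear form in $\svar$ whose terms have degree at most $k$. For $\multi\subset\multi_0$, define $A_\multi/|\Aut(\multi)|$ to be the coefficient of $t^\multi$ in
\[
\exp\bigg(\sum_{\multi\subset\multi_0}\frac{B_\multi}{|\Aut(\multi)|}\,t^\multi\bigg)\bigg|_{\le k}.
\]
Consider the equation
\begin{equation}\tag{$\star$}\label{star}
A_\multi(f)=|\Aut(\multi)|\cdot\ssm\big(\Sigma^T_\multi(f)\big)\big|_{\le k}.
\end{equation}

\begin{thm}[{\cite[Thm.~8.2]{KR}}]
Equation \eqref{star} holds for all $\multi\subset\multi_0$ and all $f\in\CC_l$ if and only if the following two conditions are satisfied.
\begin{enumerate}
\item For each $\eta\in\multi_0$, equation \eqref{star} holds for $\multi=\{\eta\}$ and $f=p_\eta$.
\item If $\multi\subset\multi_0$ and $\multi\ne\{\zeta\}$, then $A_\multi(p_\zeta)\,c(TN_\zeta)$ vanishes in every degree $d$ with $\tcodim\zeta\le d\le k$.
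\end{enumerate}
Moreover, these conditions have exactly one solution, namely $B_\multi=S_\multi|_{\le k}$.
\end{thm}

\begin{proof}
If \eqref{star} holds on $\CC_l$, then it holds for prototypes, and (1) follows. For (2) we argue as in \cite{KR}. The equivariant Chern--Schwartz--MacPherson class of an invariant constructible subset of $N_\zeta\setminus0$ vanishes in degrees at least $\dim N_\zeta$, by Weber's theorem \cite[Thm.~20]{We}. For $\multi\ne\{\zeta\}$ the locus $\Sigma^T_\multi(p_\zeta)$ is such a subset.

By Theorems~\ref{thm:existence} and~\ref{thm:structure}, the forms $S_\multi|_{\le k}$ satisfy \eqref{star} on $\CC_l$, and so they satisfy (1) and (2). It remains to show that (1) and (2) have no other solution.

Suppose that $(B_\multi)$ is another solution. Let $d\le k$ be the least degree in which some $B_\multi-S_\multi$ has a nonzero component, and fix such an $\multi$. Write this component as $L=\sum a_\lambda s_\lambda$. All the forms have positive degree, so $L$ is also the lowest term of $A_\multi-\ThT{\multi}$. Consequently $L(p_\zeta)=0$ whenever $\tcodim\zeta\le d$. This follows from (1) if $\multi=\{\zeta\}$, and from (2) in degree $d$ otherwise. But
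\[
L(p_\zeta)=\frac{\eu(N_\zeta)}{\eu(M_\zeta)}\sum a_\lambda c_\lambda(p_\zeta).
\]
Lemma~\ref{lem:mono} with $e=d-l$ now gives $L=0$, a contradiction.
\end{proof}

\section{Appendix: Uniqueness}

\subsection{A test map}

\begin{lemma}\label{lem:test}
For each $m\ge1$ there is a map $g\in\CC_l$ whose classes $s_\lambda(g)$, $|\lambda|\le m$, are linearly independent. The classes $c_\lambda(g)$, $|\lambda|\le m$, are then independent too.
\end{lemma}

\begin{proof}
We use a stable unfolding of $(x_1^2,\dots,x_m^2,0,\dots,0)$. The usual polynomial unfolding is not finite for $m\ge3$, so we first choose a representative that is.

Let $H$ parametrize the local complete intersections $\xi\subset\C^m$ of length $2^m$. This open subset of the Hilbert scheme is smooth, with $T_\xi H=\Hom(I_\xi/I_\xi^2,\OO_\xi)$ \cite[Sects.~2, 9]{Ha}. Put
\[
N=\{(\xi,\varphi):\xi\in H,\ \varphi\in\OO_\xi^{\,l}\},\qquad
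M=\{(\xi,\varphi,x):x\in\xi,\ \varphi(x)=0\}.
\]
The projection $g:M\to N$ is finite, because the universal family over $H$ is. Let $y=(\xi,\varphi)$. Near $\{y\}\times\xi$, the scheme $M\subset N\times\C^m$ is defined by a map $\Phi$ to $\C^{m+l}$, which consists of $m$ equations of the universal family and a lift of $\varphi$. By the description of $T_\xi H$, the map
\[
T_yN\to\OO_\xi^{\,m+l},\qquad w\mapsto\partial_w\Phi|_\xi,
\]
is an isomorphism. So $\Phi$ is a submersion along $M$, and $M$ is smooth of dimension $\dim N-l$. Moreover, $w\mapsto\partial_w\Phi$ identifies the cokernel of $dg$ with that of $\partial_x\Phi$. The module \eqref{eq:Mather} is therefore a quotient of $\OO_\xi^{\,m+l}$, and $g$ is stable.

Let $\TT=(\C^*)^{m+1}$ act on $\C^m$ with weights $a_1,\dots,a_m$ and on the values of $\varphi$ with weight $b$. It fixes $y_0=(\{x_1^2=\dots=x_m^2=0\},0)$, which has a single preimage $x_0$. There the equations have weights $2a_1,\dots,2a_m,b,\dots,b$. The weights of $T_{y_0}N$ are obtained from these by subtracting sums of distinct $a_i$, so they are nonzero. The localization formula gives
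\[
c(g)|_{x_0}=(1+b)^l\prod_{i=1}^m\frac{1+2a_i}{1+a_i},\qquad
s_\lambda(g)|_{y_0}=2^mb^l\,c_\lambda(g)|_{x_0}.
\]
At $b=0$, the degree $j$ part of $\log c(g)|_{x_0}$ is $(-1)^{j-1}\frac{2^j-1}{j}\sum_i a_i^j$. The first $m$ power sums are algebraically independent, and hence so are the restrictions of $c_1(g),\dots,c_m(g)$. So the $s_\lambda(g)$, $|\lambda|\le m$, are linearly independent in $\coh^*_\TT(N)$.

Finally, replace $g$ by its Borel construction over $(\mathbb P^D)^{m+1}$ with $D\ge m+l$. This map is locally $g\times\id$, so it lies in $\CC_l$, and its target has cohomology $\coh^*_\TT(N)$ in degrees up to $D$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:unique}}
Evaluation preserves degrees, so it suffices to show that a nonzero homogeneous polynomial $P$ does not vanish on all of $\CC_l$. Let $r$ be the degree of $P$ in the variables $\svar$, and take $g:M\to N$ from Lemma~\ref{lem:test} with $m>\deg P$.

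Evaluate $P$ on the piece $M\times N^r$ of the source of $g^{(r+1)}$. By Lemma~\ref{lem:union}, this amounts to substituting $c(g)$ for $\cvar$ and $g^*s(g)+\pr_1^*s(g)+\dots+\pr_r^*s(g)$ for $\svar$, where the $\pr_i$ project to the factors $N$. A monomial of $P$ has at most $r$ factors $s_\lambda$. Hence the K\"unneth component of the result in $\coh^*(M)\otimes\coh^{>0}(N)^{\otimes r}$ is
\[
\sum_{\lambda_1,\dots,\lambda_r}
\frac{\partial^rP}{\partial s_{\lambda_1}\cdots\partial s_{\lambda_r}}\big(c(g)\big)
\otimes s_{\lambda_1}(g)\otimes\dots\otimes s_{\lambda_r}(g).
\]
The derivatives are polynomials in $\cvar$ alone, and they are not all zero. By Lemma~\ref{lem:test}, this component is nonzero. \qed

\end{document}
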